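# Surfaces with two circles through each point: moduli, topological types, and singular loci in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubbes showed that a surface of degree eight in the 3-sphere with two circles through a general point has one of five singular types. We classify these surfaces up to Möbius equivalence and read off the singular locus and every local singularity of the visible real surface from three angles. There are exactly 15 types up to diffeomorphism of the 3-sphere and 13 up to homeomorphism. This proves two conjectures of Lubbes and corrects his list of real self-intersection loci. We also extend the classification of singular loci to spheres of every dimension.

## 1. Introduction

Let $\mathbb S^N=\{x_0^2=x_1^2+\dots+x_{N+1}^2\}\subset\mathbb P^{N+1}$ be the Möbius quadric, with real locus $S^N$. An irreducible surface $X\subset\mathbb S^N$ with Zariski dense real points is *celestial* if it contains at least two circles through a general real point. An *octic* is a celestial surface of degree 8.

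We write $\operatorname{Sing}X$ for the complex singular locus. The *visible part* $Z\subset S^N$ is the closure of the set of smooth real points. The *visible singular locus* is $\Sigma=Z\cap\operatorname{Sing}X$.

### Previous results

**(K1)** Lubbes [L1, Theorems 1 and 3], building on Schicho [S], showed that a celestial surface spanning $\mathbb P^{N+1}$, $N\ge4$, is one of the following:

- a Veronese surface;
- a sextic with $N\le5$, namely the anticanonical model of $\mathbb P^1\times\mathbb P^1$ blown up in two conjugate points, or a degree-preserving projection of it;
- an octic with $N\le7$.

Every octic is the image of a real birational morphism of bidegree $(2,2)$ from $\mathbb P^1\times\mathbb P^1$, with the standard real structure.

**(K2)** Skopenkov and Krasauskas [SK] proved that every octic in $\mathbb S^3$ is Möbius equivalent to the closure of a sum $A+B$ of circles in $\mathbb R^3$, or of a quaternion product $AB$ of circles in $S^3$. Frischauf, Lubbes and Schröcker [FLS, Theorem II] give another proof and show that the two cases exclude each other.

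**(K3)** The main theorem of Lubbes [L2] says that the singular locus of an octic in $\mathbb S^3$ consists of four non-real lines and a curve $V$. There are five types:

| D1 | D2 | D3 | D4 | D5 |
|---|---|---|---|---|
| singular rational quartic | two circles meeting twice | rational normal quartic | two circles meeting once | conic |

That theorem also records multiplicities and divisor classes. Corollary 3 of [L2] lists 14 candidates for the type together with the shape of $\Sigma$. Conjecture 1 there says that surfaces of type D5 are Möbius equivalent to surfaces covered by great circles. Conjecture 2 says that three of the six candidates of type D4 do not occur.

The topology of $Z$ is described for sums in [L2] and for surfaces covered by great circles in [L3]. The other topological pictures in [L2] are stated there to be conjectural. I know of no classification of the singular loci of octics for $N\ge4$.

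### New results

Identify $\mathbb R^3$ with the imaginary quaternions. Choose unit vectors $e,n,m$ with $e\perp n,m$ and $n\cdot m=\cos\theta$. Put
$$u(s)=(\cos s+n\sin s)e,\qquad v(t)=(\cos t+m\sin t)e,$$
$$a(s)=\sin\alpha+\cos\alpha\,u(s),\qquad b(t)=\sin\beta+\cos\beta\,v(t).$$
Let $X(\alpha,\beta,\theta)\subset\mathbb S^3$ be the surface parametrized by $f=a(s)b(t)$. Let $X_0(r,\theta)$ be the surface parametrized by $f=ru(s)+v(t)\in\mathbb R^3\subset S^3$.

**Theorem 1.** *Every octic in $\mathbb S^3$ is Möbius equivalent to exactly one of the surfaces*
$$X(\alpha,\beta,\theta)\quad(0\le\beta\le\alpha<\tfrac\pi2,\ \alpha>0),\qquad X_0(r,\theta)\quad(0<r\le1),$$
*where $0<\theta\le\pi/2$. All of these are octics, and their types are:*

| D1 | D2 | D3 | D4 | D5 |
|---|---|---|---|---|
| $r<1$ | $r=1$ | $\alpha>\beta>0$ | $\alpha=\beta$ | $\beta=0$ |

We use the following local models, up to diffeomorphisms of source and target:

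- the *cross-cap* $(w,z^2,wz)$;
- Mond's germs $S_1^\pm=(w,z^2,z^3\pm w^2z)$;
- the *cuspidal edge* $(w,z^2,z^3)$;
- the *saddle contact* of the sheets $(w,z,0)$ and $(w,z,w^2-z^2)$.

**Theorem 2.** *Put $\tau=\alpha-\beta$ and $\sigma=\alpha+\beta$.*

*(a) The surfaces $X(\alpha,\beta,\theta)$ fall into 15 nonempty classes. Three have $\theta\le\tau$:*

- *(I) If $\theta<\tau$, then $\Sigma=\emptyset$.*
- *(II) If $\theta=\tau$ and $\beta>0$, then $\Sigma$ is a single $S_1^+$ point.*
- *(III) If $\theta=\tau$ and $\beta=0$, then $\Sigma$ is a circle along which $Z$ has a cuspidal edge.*

*The other twelve have $\theta>\tau$. The shape of $\Sigma$ is given up to homeomorphism.*

| condition | cross-caps | $S_1^-$ points | $\Sigma$ if $\alpha>\beta$ | $\Sigma$ if $\alpha=\beta$ |
|---|---|---|---|---|
| $\sigma<\theta$ | 0 | 0 | loop | figure eight |
| $\sigma=\theta<\pi/2$ | 0 | 1 | loop | figure eight |
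| $\sigma=\theta=\pi/2$ | 0 | 2 | loop | figure eight |
| $\theta<\sigma<\pi-\theta$ | 2 | 0 | arc | loop crossed once by an arc |
| $\theta<\sigma=\pi-\theta$ | 2 | 1 | arc | loop crossed once by an arc |
| $\sigma>\pi-\theta$ | 4 | 0 | two disjoint arcs | cross |

*In the last column the vertex of valence four is a saddle contact. In these twelve classes, all other points of $\Sigma$ are transversal crossings of two sheets. We assign $X_0(r,\theta)$ to the last row, with $r=1$ in the role of $\alpha=\beta$; it has the singularities listed there.*

*(b) The visible parts of two octics are related by a diffeomorphism of $S^3$ if and only if the octics lie in the same class.*

*(c) Up to homeomorphism of $S^3$ there are exactly 13 visible parts. Classes I–III give the unknotted torus. The other twelve are not homeomorphic to a torus or to each other.*

**Corollary 3.** *Conjectures 1 and 2 of [L2] are true. Exactly twelve combinations of type and shape of $\Sigma$ occur:*

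- *D1: two arcs.*
- *D2: a cross.*
- *D3: empty, a point, a loop, an arc, or two arcs.*
- *D4: a figure eight, a loop crossed by an arc, or a cross.*
- *D5: empty or a loop.*

This follows at once from Theorems 1 and 2. For Conjecture 1, note that the circles $t\mapsto a(s)b(t)$ are great when $\beta=0$.

The one-point locus, realized by $X(\pi/3,\pi/6,\pi/6)$, is missing from [L2, Corollary 3]. In this example the preimage of $V$ is locally $w^2+z^2=0$, contrary to [L2, Lemma 38(a)].

**Theorem 4.** *Let $X\subset\mathbb S^N$, $N\ge4$, be a celestial surface contained in no hyperplane. If $\deg X<8$, then $X$ has at most two singular points. If $\deg X=8$, then $\operatorname{Sing}X=\Lambda\cup V$, where $\Lambda$ is a union of at most four non-real lines, $V$ contains all real singular points, and $V$ is one of the following:*

1. *zero, one or two points;*
2. *three points, exactly one of them real;*
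3. *six points, exactly two of them real;*
4. *a smooth conic;*
5. *two smooth conics with one common point;*
6. *a rational normal quartic.*

*Each of these sets $V$ occurs. An octic is smooth if $N=7$ and has at most one singular point if $N=6$. If $N=5$, its singular locus consists of at most two points, or is a circle, or is a pair of conjugate lines.*

We do not determine which pairs $(\Lambda,V)$ occur together when $N=4$.

The proofs use (K1) and (K2), but not the arguments of [L2]. For $N=3$, the main idea is that the double points of a product of circles correspond to the intersection of two tubes around great circles. For $N\ge4$, double points correspond to matrices of rank two in the centre of a projection, and these are constrained by a Bianchi identity.

## 2. Normal forms

We complexify the quaternions, with a central complex unit $i$. We write $q^*$ for the quaternion conjugate and $q=q_0+\mathbf q$ for the decomposition into scalar and vector parts.

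Suppose $f:\mathbb P^1\times\mathbb P^1\to X$ is given by forms of bidegree $(2,2)$ without common zero. Then $f$ is finite and $\deg f\cdot\deg X=8$. Call $\{P,P'\}$ a *double pair* if either $P\ne P'$ and $f(P)=f(P')$, or $P=P'$ and $df_P$ is not injective.

If $f$ is birational, it is the normalization of $X$. Then $\operatorname{Sing}X$ is the set of images of double pairs. If $f$ is also real, $Z$ is the image of the real torus $T^2$. This agrees with the notion of visibility in [L2].

### Reduction to the list

Apply (K2). In a sum $A+B$ the planes of the circles are not parallel, since $X$ is not a sphere. A similarity brings it to the form $X_0(r,\theta)$.

In a product $AB$, let $c,d\in S^3$ be spherical centres of $A,B$ for which the spherical radii are at most $\pi/2$. Then $c^{-1}A$ and $Bd^{-1}$ have the forms $a(s)$ and $b(t)$, with $\alpha,\beta\in[0,\pi/2)$. Changing the sign of $m$ gives $\theta\le\pi/2$. The isometry $q\mapsto q^*$ exchanges the factors, so we may assume $\alpha\ge\beta$. Inner automorphisms show that only the angle between $n$ and $m$ matters.

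### The curves at infinity

Write $u=u_+\exp(is)+u_-\exp(-is)$, and likewise for $v$. The vectors $u_\pm,v_\pm$ are isotropic. In the coordinates $\exp(is),\exp(it)$, the maps
$$(1:ab)\qquad\text{and}\qquad(1:ru+v:1+r^2+2r\,u\cdot v)$$
have bidegree $(2,2)$. The second is written in the usual coordinates $(1:p:p\cdot p)$ for $\mathbb R^3\subset S^3$.

For a product with $\theta=0$ we have $u_+v_+=0$. So there is a base point, and the degree is less than 8. If $\alpha=\beta=0$, then $f(s+\pi,t+\pi)=f(s,t)$, and the degree is again less than 8. Thus every octic is equivalent to one in the list.

Now take a surface in the list. Since $\theta\ne0$, no $u_\pm$ is proportional to a $v_\pm$. Hence all four products $u_\pm\cdot v_\pm$ are nonzero. Together with the invertibility of $a(s)$ and $b(t)$ for finite $s,t$, this shows that there are no base points.

The first coordinate vanishes exactly on the four curves where $\exp(is)$ or $\exp(it)$ is $0$ or $\infty$. Each of them maps two-to-one onto a non-real line.

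- For a product, these lines are the projectivized ideals $u_\pm\mathbb H_{\mathbb C}$ and $\mathbb H_{\mathbb C}v_\pm$. They form a skew quadrilateral spanning $x_0=0$.
- For a sum, they are the lines through $\infty\in S^3$ with directions $u_\pm,v_\pm$.

It remains to find the *finite* double pairs, those with parameters in $\mathbb C/2\pi\mathbb Z$.

## 3. The double curve

Write a pair of parameter points as
$$(s,t)=(\phi+\delta,\psi+\epsilon),\qquad(s',t')=(\phi-\delta,\psi-\epsilon).$$
Put $x=\dot u(\phi)=nu(\phi)$ and $y=\dot v(\psi)=mv(\psi)$. For a product, define the quaternions of norm one
$$\begin{aligned}h&=\cos\alpha\,(\sin\delta+n\cos\delta)-\sin\alpha\;x,\\ k&=\cos\beta\,(\sin\epsilon+m\cos\epsilon)+\sin\beta\;y.\end{aligned}\tag{1}$$
The ordered pair determines $h$ and $k$ up to independent signs, which come from adding $(\pi,\pi)$ to $(\phi,\delta)$ or to $(\psi,\epsilon)$. Exchanging the two points changes the signs of $h_0$ and $k_0$.

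**Lemma 5.** *The pair is a double pair of $f=ab$ if and only if $h=\pm k$. If $h=k$, its image is $xy$.*

*Proof.* We have $u(\phi\pm\delta)=\cos\delta\,u(\phi)\pm\sin\delta\,x$, and similarly for $v$. Also $x^{-1}u(\phi)=n$ and $v(\psi)y^{-1}=-m$. Therefore
$$a(s)=xh,\quad a(s')=-xh^*,\quad b(t)=k^*y,\quad b(t')=-ky.$$
Hence $f(s,t)=xhk^*y$ and
$$f(s,t)-f(s',t')=2x\,(k_0\mathbf h-h_0\mathbf k)\,y.\tag{2}$$

Suppose the points are distinct and have the same image. The maps $a,b$ are injective with invertible values, so $s\ne s'$ and $t\ne t'$. Thus $h_0k_0\neq0$, and (2) gives $h=\pm k$. Conversely, $h=\pm k$ makes (2) vanish.

If the points coincide, take $\delta=\epsilon=0$. Then
$$f_s=-\cos\alpha\;xky,\qquad f_t=\cos\beta\;xhy.\tag{3}$$
These vectors are dependent exactly when $h=\pm k$. ∎

### Products with $\beta>0$

Use the linear coordinates $\xi=\mathbf h\cdot ne$, $\eta=\mathbf h\cdot me$, $\zeta=\mathbf h\cdot e$. By (1), the maps $(\phi,\delta)\mapsto h$ and $(\psi,\epsilon)\mapsto k$ are isomorphisms onto two complexified tubes in the unit sphere, and real points correspond to real points. The intersection of the tubes has the equations
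$$\xi^2+\zeta^2=\sin^2\alpha,\qquad\eta^2+\zeta^2=\sin^2\beta,\qquad h_0^2=\Delta,\tag{4}$$
where
$$\Delta=1-\zeta^2-\frac{\xi^2-2\xi\eta\cos\theta+\eta^2}{\sin^2\theta}.$$

Put $\rho_1=(\xi^2+\zeta^2)/\sin^2\alpha$ and $\rho_2=(\eta^2+\zeta^2)/\sin^2\beta$. Let $C\subset\mathbb P^2$ be the conic $\rho_1=\rho_2$, and let $C^\circ=C\setminus\{\rho_1=0\}$. We represent points of $C^\circ$ by vectors with $\rho_1=1$, which are unique up to sign. By Lemma 5, finite double pairs correspond bijectively to points of $C^\circ$.

From $h=k$ we get $-\sin\alpha\,x=(\zeta+\xi n)e$ and $\sin\beta\,y=(\zeta+\eta m)e$. So the image of the pair is
$$\nu(\xi:\eta:\zeta)=\Big(\rho_1:\frac{(\zeta+\xi n)(\zeta-\eta m)}{\sin\alpha\sin\beta}\Big).$$
The quaternions $1,n,m,nm$ are linearly independent. The forms $\rho_1,\zeta^2,\xi\zeta,\eta\zeta,\xi\eta$ are a basis of the quadratic forms modulo $\rho_1-\rho_2$. Thus $\nu$ is the Veronese embedding of $C$.

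If $\alpha>\beta$, the conic is smooth, and $V=\nu(C)$ is a rational normal quartic. If $\alpha=\beta$, it is the line pair $\xi=\pm\eta$, and $V$ consists of two circles with one common point.

### Sums

Here $f(s,t)-f(s',t')=2(r\sin\delta\;x+\sin\epsilon\;y)$. In a double pair $x$ and $y$ are therefore parallel, so we may normalize $x=y=e$. The remaining condition is $r\sin\delta=-\sin\epsilon$.

Put $\xi=r\cos\delta$ and $\eta=\cos\epsilon$. Finite double pairs correspond bijectively to the points of the affine conic $C^\circ$ given by
$$r^2-\xi^2=1-\eta^2=:\Delta.\tag{5}$$
The image is $\nu(\xi,\eta)=-\xi\,ne-\eta\,me$. This is a hyperbola if $r<1$ and a pair of crossing lines if $r=1$. Its closure $V$ in $\mathbb S^3$ is a quartic with a node at $\infty$, or two circles through $0$ and $\infty$.

### Properties common to these two cases

**(P1)** Each point $\nu(c)$, $c\in C^\circ$, is the image of exactly one double pair. Its two members coincide if and only if $\Delta(c)=0$. Near a zero of $\Delta$, their squared distance is comparable to $|\Delta|$.

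**(P2)** The point $\nu(c)$ lies in $Z$ if and only if $c$ is real and $\Delta(c)\ge0$.

**(P3)** If $\Delta(c)\ne0$, two smooth sheets pass through $\nu(c)$, and their scheme-theoretic intersection is locally isomorphic to $(C^\circ,c)$.

For (P1), use the injectivity of $\nu$. Also, $\Delta$ is a nonzero constant multiple of both $\sin^2\delta$ and $\sin^2\epsilon$.

For (P2), a fibre over a real point has at most two elements and is stable under conjugation. So if one element is real, both are. By (4) or (5), this happens exactly under the stated condition.

For (P3), the sheets are smooth by the uniqueness in (P1). For a product, $\mathbf h/h_0$ is a local coordinate system on the unit sphere where $h_0\neq0$. So (2) locally generates the same ideal as $h-k$. The intersection of the sheets is therefore the scheme (4), which is an unramified cover of $C^\circ$ where $\Delta\ne0$. For a sum, take components along $ne,me,e$. The local equations become $x=y=e$ and $r\sin\delta+\sin\epsilon=0$, with the same conclusion.

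### Products with $\beta=0$

Now $k=\sin\epsilon+m\cos\epsilon$ does not depend on $\psi$. It lies on the tube parametrized by $h$ exactly when
$$\cos^2\epsilon\,\sin^2\theta=\sin^2\alpha.\tag{6}$$
In that case $x=\pm ne$, and we normalize $x=ne$. So there is exactly one double pair for each $\psi$, and $V$ is the great circle $\psi\mapsto ne\,\dot v(\psi)$.

- If $\theta<\alpha$, no double pair is real.
- If $\theta>\alpha$, the roots of (6) are real and simple. The whole circle is visible. As in (P3), it is the reduced intersection of two smooth sheets, which are therefore transversal.
- If $\theta=\alpha$, then $f$ is injective on $T^2$ and fails to be an immersion exactly over this circle.

### End of the proof of Theorem 1

In every case the double pairs form a one-dimensional family. So $f$ is birational, $X$ is an octic, and its type is as stated.

For uniqueness, a Möbius equivalence between two listed surfaces preserves the four singular lines. Hence both are sums, and the equivalence fixes $\infty$ and is a similarity; or both are products, and it preserves $x_0=0$ and is an isometry. It lifts to the normalizations, so it preserves or exchanges the two families of circles.

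For sums, the ratio of the radii and the angle between the planes give $r$ and $\theta$. For products, the radii $\cos\alpha,\cos\beta$ give $\alpha$ and $\beta$. Since $s,t$ are proportional to arclength, the lift changes them only by signs, translations and exchange. Thus the absolute value of the mean of $\langle f_s,f_t\rangle$ over $T^2$ is an invariant. By (1) and (3) it equals $\cos^2\alpha\cos^2\beta\cos\theta$, which gives $\theta$. ∎

## 4. Proof of Theorem 2(a)

### Local models

**Lemma 6.** *Consider a sum, or a product with $\beta>0$. Let $c\in C^\circ$ be real.*

1. *If $\Delta(c)>0$, then $\nu(c)$ is a transversal crossing when $C^\circ$ is smooth at $c$, and a saddle contact when $c$ is its node.*
2. *If $C^\circ$ is smooth at $c$ and $\Delta$ has a simple zero there, then $\nu(c)$ is a cross-cap.*
3. *If $C^\circ$ is smooth at $c$ and $\Delta$ has a double zero there, then $\nu(c)$ is $S_1^+$ when $\Delta\le0$ nearby and $S_1^-$ when $\Delta\ge0$ nearby.*

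*Proof.* Restrict a local equation of one sheet to the other. By (P3), the resulting function defines a smooth reduced curve, or two transversal real branches with reduced structure. So it is regular or has a nondegenerate saddle. This proves 1.

Let $\Delta(c)=0$, so that $df$ has rank one at the preimage. After left and right translations, write a product as $A(s)B(t)$ with unit speed circles satisfying $A(0)=B(0)=1$ and $B'(0)=-A'(0)$.

The curve $A(t)B(t)$ has zero velocity at $0$. Its acceleration is the sum of the curvature vectors of $A$ and $B$ in $S^3$, and is orthogonal to the image of $df$. If this sum vanished, the circles $B$ and $A^*$ would have the same 2-jet and would coincide. Then $f$ would contract a curve, contrary to finiteness. The same argument works for sums, with $-A$ in place of $A^*$.

So two suitable components of $f$ form a fold. Subtracting the even part of the third component, as in [M], gives real analytic coordinates in which
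$$f=(w,\ z^2,\ zP(w,z^2)).$$
Call the second target coordinate $U$. The complex germ of $V$ is the zero set of $P(w,U)$ in the coordinate plane. By (P3) the sheets are transversal at its general points, so $P$ is reduced. Since $V$ is smooth here, $dP(0)\ne0$. By (P1), the functions $U=z^2$ and $\Delta$ vanish to the same order on $V$.

If this order is one, $P$ is a unit times $w-\chi(U)$, and we obtain the cross-cap. If it is two, $P$ is a unit times $U-\chi(w)$, where $\chi$ has order two. Divide the third coordinate by the unit and reparametrize $w$ so that $\chi=\mp w^2$. This gives $S_1^\pm$. The sign is $+$ exactly when the point is isolated in $\Sigma$, so (P2) determines it. ∎

### The sign of $\Delta$

For sums, (5) shows that $\Delta$ has four simple zeros $(\pm r,\pm1)$. The set $\Delta\ge0$ consists of two disjoint arcs if $r<1$ and is a cross if $r=1$.

For products with $\beta>0$, define $p,q\in(-\pi/2,\pi/2)$ at a real solution of the first two equations of (4) by
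$$\tan p=\xi/\cos\alpha,\qquad\tan q=\eta/\cos\beta.$$
With $R=\sqrt{1-\zeta^2}$ we have
$$(\xi,\cos\alpha)=R(\sin p,\cos p),\qquad(\eta,\cos\beta)=R(\sin q,\cos q).$$
Substitution gives
$$\Delta=\frac{R^2}{\sin^2\theta}\,\big(\cos(p-q)-\cos\theta\big)\big(\cos(p+q)+\cos\theta\big).$$
The last two factors have sum $2\cos p\cos q>0$. So they never vanish together, and
$$\Delta\ge0\iff|p-q|\le\theta\ \text{ and }\ |p+q|\le\pi-\theta.\tag{7}$$
Write $(\eta,\zeta)=\sin\beta\,(\cos\omega,\sin\omega)$, so that $\tan q=\tan\beta\cos\omega$.

**The case $\alpha>\beta$.** Normalize $\xi>0$. Then $\omega\in\mathbb R/2\pi\mathbb Z$ parametrizes the real conic. From $\cos p/\cos q=\cos\alpha/\cos\beta<1$ we get $p>|q|$ and
$$|dp/dq|=|\tan q|/\tan p<1.$$
Thus $p-q$ and $p+q$ are Morse functions of $\omega$ whose only critical points are $0$ and $\pi$. As $|\omega|$ runs from $0$ to $\pi$, the function $p-q$ increases from $\tau$ to $\sigma$, and $p+q$ decreases from $\sigma$ to $\tau$.

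The first inequality in (7) therefore defines:

- the empty set if $\theta<\tau$;
- the point $\omega=0$, a double zero of $\Delta$, if $\theta=\tau$;
- an arc around $0$ bounded by simple zeros if $\tau<\theta<\sigma$;
- the whole conic if $\theta\ge\sigma$, with a double zero at $\pi$ in the case of equality.

The second inequality is strict everywhere if $\sigma<\pi-\theta$. It gives a double zero at $0$ if $\sigma=\pi-\theta$. If $\sigma>\pi-\theta$, it removes an open arc around $0$ bounded by simple zeros. The closure of this arc lies in the interior of the first set, because the two factors have positive sum.

Finally, $\theta\le\tau$ implies $\sigma<\pi-\theta$, since $\sigma+\tau<\pi$. Lemma 6 now gives all the assertions for $\alpha>\beta>0$.

**The case $\alpha=\beta$.** The components of $C$ are $p=-q$ and $p=q$. Each is parametrized by $\omega\bmod\pi$. They meet at $\omega=\pi/2$, where $\Delta=\cos^2\alpha>0$.

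On the two components, (7) reads $2|q|\le\theta$ and $2|q|\le\pi-\theta$ respectively. The function $2|q|$ decreases from a nondegenerate maximum $\sigma$ at $\omega=0$ to zero at the node. So a component is entirely visible if $\sigma$ is at most its bound, with one double zero in the case of equality. Otherwise its visible part is an arc through the node, bounded by simple zeros. This gives the last column of the table.

**The case $\beta=0$.** Here $\sigma=\tau=\alpha$. By §3, only the local model for $\theta=\alpha$ remains to be found.

The circles $s=\mathrm{const}$ are fibres of the Hopf map $q\mapsto-qmq^*$. So $Z$ is the preimage of the curve $\gamma=ama^*\subset S^2$. This curve is simple and has exactly one non-regular point $s_0$. Put
$$j=a^*\dot a=\cos\alpha\,(\sin\alpha\,\dot u-\cos\alpha\,n),$$
so that $\dot\gamma=2a(j\times m)a^*$. At $s_0$ we have $j=\pm\cos\alpha\;m$, and differentiation gives
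$$a^*\gamma''a=2j'\times m,\qquad a^*\gamma'''a=2j''\times m+8j\times(j'\times m)=\pm6\cos\alpha\;j'.$$
The vector $j'=-\sin\alpha\cos\alpha\;u$ is nonzero and orthogonal to $m$. Hence $\gamma''$ and $\gamma'''$ are independent. So $\gamma$ has an ordinary cusp, and $Z$ has a cuspidal edge. ∎

## 5. Proof of Theorem 2(b) and (c)

We use the following standard facts [M, HK, MN]. A smooth sheet, a transversal crossing and a cross-cap are stable, so all their unfoldings are trivial. The germs $S_1^\pm$ and the saddle contact, which we call *unstable*, have the one-parameter versal unfoldings
$$(w,z^2,z^3\pm w^2z+\mu z),\qquad\{(w,z,0),\ (w,z,w^2-z^2+\mu)\}.\tag{8}$$
That is, every smooth unfolding with parameter $\lambda$ is obtained from (8) by a substitution $\mu=\mu(\lambda)$ and coordinate changes depending smoothly on $\lambda$. For $\mu\ne0$, the maps (8) have only stable germs.

**Lemma 7.** *Let $f_\lambda:T^2\to S^3$, $\lambda\in[0,1]$, be a smooth family with only these local models. If the number of unstable points is constant, the images are smoothly ambient isotopic.*

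*Proof.* Fix $\lambda_0$. By compactness and stability, for nearby $\lambda$ all unstable points lie near those of $f_{\lambda_0}$. Each of the latter contributes one unstable point if its function $\mu(\lambda)$ vanishes, and none otherwise. Since the number is constant, all these functions vanish identically near $\lambda_0$.

So the family is trivial over a neighbourhood of every point of $S^3\times[0,1]$. On such a neighbourhood there is a vector field with $\lambda$-component $1$ that lifts to the preimage in $T^2\times[0,1]$. Glue these fields by a partition of unity, and glue their lifts by its pullback. The resulting flows give the isotopy. ∎

**Each class is one smooth type.** Each of the 15 classes of products is defined by linear equations and inequalities in $(\alpha,\beta,\theta)$, so it is convex. Lemma 7 applies to line segments in every class except III.

For class III, apply the same proof to the curves $\gamma\subset S^2$, using the versal unfolding $(z^2,z^3+\mu z)$ of the cusp. Then lift the isotopy horizontally through the Hopf fibration.

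For a sum, consider the smooth family
$$f_\kappa=\frac{ru+v+\kappa r\,u\times v}{1-\kappa^2r\,u\cdot v}.$$
The map $f_0$ parametrizes $X_0(r,\theta)$. For small $\kappa>0$, the map $f_\kappa$ is the product with $\cot\alpha=\kappa r$ and $\cot\beta=\kappa$, written in the chart $q\mapsto\mathbf q/(\kappa q_0)$ of the hemisphere $q_0>0$. On a closed ball containing the surface, this radial chart extends to a diffeomorphism $S^3\to\mathbb R^3\cup\{\infty\}$. These products lie in the last row of the table, and $\alpha=\beta$ exactly when $r=1$. So Lemma 7 applies to $f_\kappa$.

**The classes are distinct.** In the twelve classes of the table, $\Sigma$ is the nonempty set of points at which $Z$ is not a topological surface. The cross-caps are its endpoints, and the saddle contact is its vertex of valence four.

At any other point of $\Sigma$, the set $Z\setminus\Sigma$ has four local components. At a transversal crossing, all four are adjacent to both half-branches of $\Sigma$. At an $S_1^-$ point they are the images of the sectors cut out by $z=\pm w$, and only two have this property.

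So the numbers of cross-caps, $S_1^-$ points and saddle contacts are topological invariants of $Z$. They distinguish the twelve classes.

In classes I–III the map $f|_{T^2}$ is injective, so $Z$ is a torus. At an $S_1^+$ point and along a cuspidal edge, the tangent cone of $Z$ is a half-plane. Thus the set where $Z$ is not a smooth submanifold is empty, a point, or a circle respectively. This proves (b).

**Classes I–III are unknotted.** Suppose $\beta=0$ and $\theta\le\alpha$. Then $Z$ is the Hopf preimage of a simple closed curve. By the Schoenflies theorem, an orientation-preserving homeomorphism of $S^2$ takes this curve to the equator. This homeomorphism has degree one, so it lifts to the circle bundle $S^3$. With (b), this settles classes I and III.

For class II, decrease $\theta$ slightly to enter class I. Near the $S_1^+$ point the family has the form (8), with $\mu\ge0$ because the maps are injective. For $\mu\ge0$, the function $z\mapsto z^3+(w^2+\mu)z$ is strictly increasing. So the image is a graph over the first and third coordinates, depending continuously on $\mu$. The family is therefore a locally flat isotopy of a compact manifold. Such an isotopy extends to an ambient one [EK, Corollary 1.4]. This proves (c). ∎

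## 6. Proof of Theorem 4

The notation of this section is independent of §§2–5. We use repeatedly that $\mathbb S^N$ contains no real line. More generally, it contains no real curve of odd degree, since such a curve would have a real point on the hyperplane $x_0=0$.

### 6.1. Degree less than eight

By (K1), $X$ is a Veronese surface, which is smooth, or a sextic. The anticanonical model $X'\subset\mathbb P^6$ of a sextic has at most one singular point. It arises when the two blown-up points lie on a common ruling.

Suppose $X$ is the projection of $X'$ from a real point $c\notin X'$. The surface $X'$ is arithmetically Cohen–Macaulay, and its general hyperplane section is an elliptic normal sextic [D, §8.3]. So its ideal is generated by quadrics whose syzygies are generated by linear ones [G, Theorem 4.a.1]. We use a standard consequence of this; compare [HKS].

Choose a real basis $q_0,q_1,\dots$ of these quadrics with $q_0(c)\ne0$ and $q_j(c)=0$ for $j>0$. Let $L$ be the common zero set of the coefficients of $q_0$ in all linear syzygies. Then $c\in L$. Expressing the Koszul syzygies through linear ones shows that $q_j|_L=0$ for $j>0$.

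Thus $L\cap X'$ is the quadric $q_0=0$ in $L$. It projects onto a real linear space of dimension $\dim L-1$ in $\mathbb S^4$. Hence $\dim L\le1$.

On a secant or tangent line of $X'$ through $c$, all $q_j$ with $j>0$ vanish identically and $q_0$ does not. So this line lies in $L$. The projection therefore creates at most one further singular point.

### 6.2. Octics and matrices of rank two

Let $W=\mathbb C^4$. Realize $\mathbb P^1\times\mathbb P^1$ as the quadric $Y\subset\mathbb PW$ of a real form $g$ of signature $(2,2)$, and write $g(u)=g(u,u)$. Regard $g$ as a linear form on $S=\operatorname{Sym}^2W$, with kernel $S_0$.

By (K1), the normalization of $X$ is $f([p])=[F(p^2)]$ for a real surjective linear map $F:S_0\to\mathbb C^{N+2}$. Its kernel $K$ has dimension $7-N\le3$ and contains no nonzero square.

An element of rank two in $S$ has the form $uv$, and we call $\langle u,v\rangle$ its *line*. Independent elements of rank two in $K$ have different lines, since every pencil of binary quadrics contains a square.

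A subscheme of length two of $Y$ is contracted by $f$ exactly when its span in $\mathbb PS_0$ meets $\mathbb PK$. So all singular points come from elements $uv\in K$. Let $\ell$ be the line of such an element. There are two cases.

* If $\ell\subset Y$, then $f$ maps the ruling $\ell$ two-to-one onto a line. We call $\ell$ *folded*. Neither $\ell$ nor its image is real.
* If $\ell\not\subset Y$, then $\ell\cap Y$ spans $\operatorname{Sym}^2\ell\cap S_0$. Since $g(u,v)=0$, it is contracted to the point
$$[F(g(v)u^2-g(u)v^2)].\tag{9}$$

Let $\Lambda$ be the union of the images of the folded rulings, and let $V$ be the closure of the set of points (9). Then $\operatorname{Sing}X=\Lambda\cup V$.

A real point of $\Lambda$ has two distinct conjugate preimages. They span a real line, which cannot be a folded ruling. So the point lies in $V$.

To count the folded rulings, write $W=U\otimes U'$, so that $S_0=\operatorname{Sym}^2U\otimes\operatorname{Sym}^2U'$. Four folded rulings in one family would give four dependent elements $x_j^2\otimes y_j\in K$. Any three of the $x_j^2$ are independent, so all $y_j$ are proportional. Then $K=\operatorname{Sym}^2U\otimes y_1$, and every ruling of that family is folded. This contradicts birationality.

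Folded rulings come in conjugate pairs. So each family has at most two, and there are none if $N\ge6$. A pencil spanned by two elements with skew lines contains no further element of rank two. Hence if $N=5$ and a folded ruling exists, $\operatorname{Sing}X$ is a pair of conjugate lines.

Let $K_1\subset K$ be the real subspace spanned by the elements of rank two whose lines are not rulings. If $\dim K_1\le1$, then $V$ has at most one point.

**Lemma 8.** *Let $\Pi\subset\mathbb PW$ be a real plane with $\dim(K\cap\operatorname{Sym}^2\Pi)\ge2$. Then this dimension is 2, and $f$ maps $\Pi\cap Y$ two-to-one onto a circle.*

*Proof.* The space $\operatorname{Sym}^2\Pi\cap S_0$ has dimension 5. So $f(\Pi\cap Y)$ lies in a real projective space of dimension $4-\dim(K\cap\operatorname{Sym}^2\Pi)\le2$. Each component of $\Pi\cap Y$ has infinitely many real points, and so does its image. This space must therefore be a plane meeting $\mathbb S^N$ in a circle. Since $\Pi\cap Y$ has degree 4 with respect to $f$, the map has degree 2. ∎

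Suppose $\dim K_1=2$, and take two spanning elements of rank two. If their lines are skew, $V$ has at most two points. Otherwise the lines span a real plane, and $V$ is the circle of Lemma 8. This proves the assertions for $N\ge5$.

### 6.3. The case $\dim K_1=3$

Now $N=4$ and $K=K_1$. Pull back the Lorentzian form of $\mathbb C^6$ to $S_0$, and extend it to a real symmetric bilinear form $Q$ on $S$. The quartic $Q(p^2,p^2)$ vanishes on $Y$, so it is divisible by $g(p)$. Subtracting the symmetric product of $g$ with a suitable linear form on $S$, we arrange that $Q(p^2,p^2)=0$ for all $p\in W$. Polarization gives the Bianchi identity
$$Q(ab,cd)+Q(ac,bd)+Q(ad,bc)=0.\tag{10}$$
In particular $Q(p^2,px)=0$ and $Q(p^2,xy)=-2Q(px,py)$.

Let $R$ be the radical of $Q$. Suppose $uv\in K$ and its line is not a ruling. Then, say, $u^2\notin S_0$. The element $uv$ is orthogonal to both $S_0$ and $u^2$, so it lies in $R$. Hence $K\subset R$. It follows that $R\cap S_0=K$ and $\dim R\in\{3,4\}$.

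The signature has the following consequence:
$$\text{if } p\ne0\text{ is real and }p^2\in R,\text{ then }\dim(pW\cap R)\ge3.\tag{11}$$
Indeed, $p^2\notin K$, so $S/R\cong S_0/K$ is Lorentzian. By (10), the real subspace $pW$ is totally isotropic. So its image in $S/R$ has dimension at most one.

**Lemma 9.** *$K$ contains two elements of rank two with skew lines.*

*Proof.* Suppose not, and choose a basis $k_1,k_2,k_3$ of elements of rank two. Their lines meet pairwise. A plane containing all three would be real, which Lemma 8 excludes. So the lines pass through a common point $o$ and span $W$.

Completing squares and rescaling, we find a basis $o,e_1,e_2,e_3$ such that each $k_j$ is $e_j^2-o^2$ or $oe_j$. If $k_1,k_2$ were both of the first kind, then $k_1-k_2$ and $k_3$ would have skew lines. So we may assume $k_1=oe_1$ and $k_2=oe_2$.

By (10), $Q(o^2,xy)=0$ for $x\in\{o,e_1,e_2\}$. For either form of $k_3$ we also have $Q(o^2,e_3^2)=0$. Thus $R=K\oplus\mathbb Co^2$, and $o\notin Y$.

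If $k_3=oe_3$, then $R=oW$. So $f$ factors through the two-to-one projection of $Y$ from $o$, a contradiction.

Otherwise $R=\langle o^2,oe_1,oe_2,e_3^2\rangle$. Up to scale its only squares are $o^2$ and $e_3^2$. We have $\dim(oW\cap R)=3$ and $\dim(e_3W\cap R)=1$, so conjugation cannot exchange them. Hence $[e_3]$ is real, contrary to (11). ∎

Choose a basis of $W$ with $e_1e_2,e_3e_4\in K$. Put $a_{jl}=Q(e_je_l,e_je_l)$, $c=Q(e_1e_3,e_2e_4)$, and
$$A=\begin{pmatrix}a_{13}&a_{14}\\a_{23}&a_{24}\end{pmatrix}.$$
Any three distinct indices include $\{1,2\}$ or $\{3,4\}$. So by (10), all entries of $Q$ involving exactly three indices vanish. Using (10) for the other entries as well, we find that modulo $\langle e_1e_2,e_3e_4\rangle$ the form $Q$ is the orthogonal sum of the blocks
$$-2\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad M_1=\begin{pmatrix}a_{13}&c\\c&a_{24}\end{pmatrix},\qquad M_2=\begin{pmatrix}a_{14}&-c\\-c&a_{23}\end{pmatrix}.\tag{12}$$
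Their bases are $(e_1^2,e_2^2,e_3^2,e_4^2)$, $(e_1e_3,e_2e_4)$ and $(e_1e_4,e_2e_3)$. Their coranks add up to 1 or 2, and
$$\det M_1-\det M_2=\det A.$$

**Case $\det A\ne0$.** Exactly one of $M_1,M_2$ is singular. After exchanging $e_3$ and $e_4$ if necessary, it is $M_1$. Then $K$ is a hyperplane in $LL'\cong L\otimes L'$, where $L=\langle e_1,e_4\rangle$ and $L'=\langle e_2,e_3\rangle$. Its elements of rank two form a plane section $C$ of the Segre quadric $\mathbb PL\times\mathbb PL'$.

The map $F$ is injective on $(\operatorname{Sym}^2L\oplus\operatorname{Sym}^2L')\cap S_0$. So we may omit $F$ in (9).

Suppose $C$ is smooth. It is then the graph of an isomorphism $\mathbb PL\cong\mathbb PL'$, and (9) becomes
$$u\mapsto\big(g_2(u)u^2,\ -g_1(u)u^2\big)$$
for binary quadratic forms $g_1,g_2$, not both zero. After cancelling their greatest common divisor, this map is given by a complete linear system of degree 4, 3 or 2. Degree 3 is impossible because $V$ is real. So $V$ is a rational normal quartic or a smooth conic.

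Suppose $C$ is a line pair $u_0L'\cup Lv_0$, and apply (9) to each line.

- If $g(u_0)g(v_0)\ne0$, we get two smooth conics. Comparing components in $\operatorname{Sym}^2L$ and $\operatorname{Sym}^2L'$ shows that they meet only in the image of $u_0v_0$.
- If $g(u_0)=0\ne g(v_0)$, the first line contributes only the point $f(u_0)$. It lies on the conic contributed by the second line. The opposite case is symmetric.
- If both values vanish, $V$ has at most two points.

**Case $\det A=0$.** The first block then has corank 2. So $R=P\oplus P'$ for pencils $P\subset\operatorname{Sym}^2\langle e_1,e_2\rangle$ and $P'\subset\operatorname{Sym}^2\langle e_3,e_4\rangle$. Rank is additive in this decomposition. Up to scale, each pencil contains one or two squares, and $R$ contains no others.

For each such square $p^2$, the space $pW\cap R$ lies in the same pencil. By (11), none of the squares is real, so their number is even. After a change of basis,
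$$R=\langle e_1^2,e_2^2,e_3^2,e_4^2\rangle\qquad\text{or}\qquad R=\langle e_1^2,e_1e_2,e_3^2,e_3e_4\rangle,\tag{13}$$
and conjugation permutes the squares without fixed points.

The elements of rank at most two in $R$ form six pencils in the first case and three in the second. Each of these pencils contains a square, and the squares are not in $K$. So each pencil meets $\mathbb PK$ in exactly one point, whose line is not a ruling.

In $S/R\cong\mathbb C^6$, the resulting points of $V$ are the six points $[e_je_l]$, $j<l$, in the first case. Exactly two of them are real. In the second case they are $[e_1e_3]$, $[e_2^2]$ and $[e_4^2]$, and only the first is real. This completes the list.

### 6.4. Every case occurs

Every form (12), extended by zero on $e_1e_2$ and $e_3e_4$, satisfies (10). Take a real basis, a number $\lambda>0$, and
$$g=\operatorname{diag}(1,-1,-\lambda,1),\qquad A=\begin{pmatrix}a&2\\2&1\end{pmatrix},$$
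with $(a,c)$ as in the table below. Then $M_1$ is positive semidefinite and $M_2$ is positive definite.

The first block has signature $(2,2)$. Its dual form takes the value $(3\lambda+2+a)/(a-4)<0$ on $g$. So its restriction to $S_0$ is nondegenerate with one negative direction. Hence $Q$ induces a Lorentzian form on $S_0/K$, where $K=\langle e_1e_2,e_3e_4\rangle\oplus\ker M_1$.

This space $K\subset LL'$ contains no square. Its elements of rank two form at most a curve, and only finitely many of their lines are rulings. So $f$ is a birational morphism onto an octic. By (9) we obtain:

| $(a,c)$ | $\lambda$ | $N$ | $V$ |
|---|---|---|---|
| $(1,-1)$ | 2 | 4 | rational normal quartic |
| $(1,-1)$ | 1 | 4 | conic |
| $(0,0)$ | 1 | 4 | two conics |
| $(1,0)$ | 1 | 5 | two points |

In the last example, now set $Q(e_3e_4,e_3e_4)=\varepsilon$ and $Q(e_3^2,e_4^2)=-2\varepsilon$ for small $\varepsilon>0$. This preserves (10) and the number of negative directions on $S_0$. It gives $K=\langle e_1e_2\rangle$, and so one singular point. Making the same change for $e_1e_2$ gives a smooth octic.

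Finally, identify $\mathbb R^4$ with $\mathbb C^2$ and take $g=\operatorname{Re}(z^2+w^2)$. Consider the maps to $\mathbb C^2\subset S^4$ given by
$$(z,w)\mapsto(z/w,\ z/\bar w),\qquad(z,w)\mapsto(z/w,\ \bar w/w).$$
In Möbius coordinates they are quadratic in $z,w,\bar z,\bar w$. The components of the first span all quadratic monomials except the four squares. Those of the second span all except $z^2,zw,\bar z^2,\bar z\bar w$. Their kernels on $S$ are therefore the two spaces (13), and $g$ vanishes on none of the squares in them. So their restrictions to $Y$ parametrize octics with six and three singular points respectively. ∎

## References

[D] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[EK] R. Edwards and R. Kirby, Deformations of spaces of imbeddings, *Ann. of Math.* 93 (1971), 63–88.

[FLS] J. Frischauf, N. Lubbes and H.-P. Schröcker, Bivariate quaternionic factorizations and surfaces that decompose into two circles, arXiv:2608.11887.

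[G] M. Green, Koszul cohomology and the geometry of projective varieties, *J. Differential Geom.* 19 (1984), 125–171.

[HK] C. Hobbs and N. Kirk, On the classification and bifurcation of multigerms of maps from surfaces to 3-space, *Math. Scand.* 89 (2001), 57–96.

[HKS] K. Hulek, S. Katz and F.-O. Schreyer, Cremona transformations and syzygies, *Math. Z.* 209 (1992), 419–443.

[L1] N. Lubbes, Surfaces that are covered by two pencils of circles, *Math. Z.* 299 (2021), 1445–1472.

[L2] N. Lubbes, Self-intersections of surfaces that contain two circles through each point, arXiv:2409.19253 (version of September 2024).

[L3] N. Lubbes, Shapes of surfaces that contain a great and a small circle through each point, arXiv:2205.14438.

[M] D. Mond, On the classification of germs of maps from $\mathbb R^2$ to $\mathbb R^3$, *Proc. London Math. Soc.* 50 (1985), 333–369.

[MN] D. Mond and J. J. Nuño-Ballesteros, *Singularities of Mappings*, Springer, 2020.

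[S] J. Schicho, The multiple conical surfaces, *Beitr. Algebra Geom.* 42 (2001), 71–87.

[SK] M. Skopenkov and R. Krasauskas, Surfaces containing two circles through each point, *Math. Ann.* 373 (2019), 1299–1327.
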